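\documentclass[10pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbB}{\mathbb B}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbG}{\mathbb G}
\newcommand{\Seq}{\mathbb S_{=}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
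\newcommand{\D}{\mathbf D}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\yo}{\mathsf y}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Fam}{\mathrm{Fam}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Mw}{\mathrm{Mod}_w}
\newcommand{\Ms}{\mathrm{Mod}_s}
\newcommand{\Bim}{\mathrm{Bim}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\mat}{\mathrm{mat}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\colim}{colim}

\title{The models of a tensor product\\ of dependently sorted algebraic theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Almeida constructed a tensor product of generalized algebraic theories and asked whether the set-valued models of $\bbA\otimes\bbB$ are the models of $\bbA$ in the category of models of $\bbB$. This is known when both factors are cofibrant, for instance when neither has sort equality axioms.

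We answer the question for arbitrary theories. The models of $\bbA\otimes\bbB$ always form a full reflective subcategory of the expected category, and we identify this subcategory. It can be proper even when one factor has no sort equality axioms. We then determine the theories for which the formula holds against every cofibrant theory, and those for which it holds against every theory. The second class is governed by a left exact cocontinuous functor to a topos. It contains the type signatures and the theory of preorders, but not the theories of monoids, posets or categories. For family-valued models, we show that one cofibrant factor is enough.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An algebraic structure can be interpreted in any category with enough limits, and in particular in the category of models of another theory. For equational theories $\bbA$ and $\bbB$, Freyd \cite{Fre66} showed that the structures obtained in this way are the models of a third theory $\bbA\otimes\bbB$. The semantic counterpart of this construction is the tensor product of locally presentable categories \cite{Bir84}.

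Almeida \cite{Alm25} extended Freyd's construction to the generalized algebraic theories of Cartmell \cite{Car86}, which we simply call \emph{theories}. His main theorem says that a certain list of axioms, computed recursively from those of $\bbA$ and $\bbB$, is again a theory $\bbA\otimes\bbB$. The subject of this text is what its models are.

\subsubsection*{Strict and weak models}

A theory $\bbA$, with contextual category $\cA=\cC(\bbA)$, has two kinds of models. A \emph{weak model} is a functor $\cA\to\Set$ preserving the terminal object and the distinguished pullbacks. These form a locally finitely presentable category $\Mw(\bbA)$. A \emph{family-valued model} interprets sorts as families of sets, and sort equalities as equalities of families. The weak models isomorphic to family-valued ones are called \emph{strictifiable}, and they form a full subcategory $\Ms(\bbA)$. If $\bbA$ has sort equality axioms, this subcategory can be proper \cite[Remark B.54]{BarHen25}.

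\subsubsection*{Models of tensor products}

Let $\Bim(\bbA,\bbB)$ be the category of \emph{bimodels}, that is, of functors $\cA\times\cB\to\Set$ that are weak models in each variable. Thus
\[
\Bim(\bbA,\bbB)\cong\Mod(\cA,\Mw(\bbB))\cong\Mod(\cB,\Mw(\bbA))\simeq\Mw(\bbA)\otimes\Mw(\bbB).
\]
Restriction along the comparison functor $\cA\times\cB\to\cC(\bbA\otimes\bbB)$ of \cite[\S6]{Alm25} gives a functor
\[
\Res_{\bbA,\bbB}:\Mw(\bbA\otimes\bbB)\longrightarrow\Bim(\bbA,\bbB).
\]
Whether these two categories are equivalent is the question raised in \cite[footnote 4]{Alm25}.

Almeida has since proved that $\otimes$ is a closed symmetric monoidal structure \cite{Alm26a}. In \cite{Alm26b} he constructed a compatible model structure whose \emph{cofibrant} objects are the retracts of theories without sort equality axioms, and obtained the expected equivalence when both factors are cofibrant. To our knowledge this is the most general case known. The same paper characterizes strictifiable models by a \emph{loop freeness} condition, which we use throughout.

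\subsection*{Contributions of the present work}

Our first result has no hypothesis on the factors. A bimodel has fibres, indexed by a sort of $\bbA$, a sort of $\bbB$ and a boundary datum. We call it \emph{loop-free} if substitution in the two variables creates no monodromy on these fibres. A map of bimodels is \emph{full} if it is surjective on every fibre.

\begin{maintheorem}\label{A}
For all theories $\bbA$ and $\bbB$, the functor $\Res_{\bbA,\bbB}$ is a fully faithful right adjoint. It identifies $\Ms(\bbA\otimes\bbB)$ with the loop-free bimodels, and $\Mw(\bbA\otimes\bbB)$ with the bimodels that receive a full map from a loop-free one.
\end{maintheorem}

The functor also preserves and reflects full maps. So whenever it is an equivalence, it matches the weak factorization systems on the two sides. Next we keep the cofibrancy hypothesis on only one factor.

\begin{maintheorem}\label{B}
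Let $\bbA$ be any theory.
\begin{enumerate}[label=(\arabic*)]
\item For every cofibrant $\bbB$ we have $\Ms(\bbA\otimes\bbB)\simeq\Ms(\bbA)\otimes\Ms(\bbB)$.
\item $\Res_{\bbA,\bbB}$ is an equivalence for every cofibrant $\bbB$ if and only if every weak model of $\bbA$ is strictifiable.
\end{enumerate}
\end{maintheorem}

In particular, the general question has a negative answer. In \S\ref{ex:inv} we give two finite theories for which $\Mw(\bbA\otimes\bbB)$ and $\Mw(\bbA)\otimes\Mw(\bbB)$ are not equivalent by any functor. In \S\ref{ex:double} we show that $\Res_{\bbA,\bbB}$ can fail to be an equivalence even if all weak models of both factors are strictifiable.

Finally we remove the hypothesis on the second factor too. Call $\bbA$ \emph{flat} if $\Res_{\bbA,\bbB}$ is an equivalence for every theory $\bbB$. Call a subfunctor $S$ of a weak model $M$ \emph{rigid} if, for every map of weak models $P\to M$, the only automorphism of $P$ over $M$ fixing all elements that lie over $S$ is the identity.

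\begin{maintheorem}\label{C}
A theory $\bbA$ is flat if and only if the following two conditions hold.
\begin{enumerate}[label=(\arabic*)]
\item $\bbA$ satisfies the descent condition of Definition \ref{def:D}. This is automatic if $\bbA$ is cofibrant.
\item There are a Grothendieck topos $\cE$ and a functor $U:\Mw(\bbA)\to\cE$ such that
\begin{enumerate}[label=(\alph*)]
\item $U$ preserves colimits and finite limits;
\item $U$ sends the maps of representable models induced by display maps to monomorphisms;
\item if a family $(M_k\to M)$ becomes jointly epic under $U$, then the union of its images is rigid in $M$.
\end{enumerate}
\end{enumerate}
\end{maintheorem}

If $U$ is faithful, then (c) follows from (a). For cofibrant $\bbA$, flatness means that $\bbA\otimes-$ preserves weak equivalences (Proposition \ref{prop:we}). Theorem \ref{C} therefore also determines the cofibrant objects of Almeida's model category that have this property.

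\subsubsection*{A brief overview of the proofs}

We first read the recursive definition of $\bbA\otimes\bbB$ inside a loop-free bimodel, which produces a family-valued model. We then pass to weak models by presenting each of them as a quotient of a strictifiable one. Full maps and quotients of this kind come from Frey's duality for clans \cite{Frey25}; see also \cite{Hen16}.

For Theorem \ref{C}, we observe that rigid subfunctors define a Grothendieck topology. Tensoring with suitable test theories shows that, if $\bbA$ is flat, colimits of $\bbA$-models are locally computed as in sets. This resembles Kock's notion of a postulated colimit \cite{Koc89}. Conversely, under this condition every loop in a freely generated bimodel is locally contractible, and rigidity forces its monodromy to be trivial.

\subsection*{Organization of the text}

\begin{itemize}
\item Section \ref{sec:models} proves Theorem \ref{A}, and Section \ref{sec:descent} proves Theorem \ref{B}.
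\item Section \ref{sec:examples} computes three tensor products for which the expected formula fails.
\item Sections \ref{sec:rigid} and \ref{sec:flat} prove Theorem \ref{C} and apply it to familiar theories.
\item The appendix fixes notation and collects what we need about the models of a single theory. It does not depend on the other sections.
\end{itemize}

\section{The models of a tensor product}\label{sec:models}

Fix theories $\bbA$, $\bbB$ with contextual categories $\cA$, $\cB$. By \cite[\S5, \S6]{Alm25}, $\bbA\otimes\bbB$ is a theory and there is a functor $\otimes:\cA\times\cB\to\cC(\bbA\otimes\bbB)$, given on context morphisms by $\mathbf f\otimes\mathbf g=(f_i\otimes g_j)_{i,j}$. It has the following properties.
\begin{enumerate}[label=(T\arabic*)]
\item $a\otimes1=1=1\otimes b$. The objects given by the sort axioms of $\bbA\otimes\bbB$ are the $a\otimes b$ with $a$, $b$ given by sort axioms.
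\item For $a$, $b$ of positive length, the variable projections exhibit $\partial(a\otimes b)$ as $(\partial a\otimes b)\times_{\partial a\otimes\partial b}(a\otimes\partial b)$, and this square is a composite of distinguished squares.
\item $\otimes$ induces a functor $\D(\cA)\times\D(\cB)\to\D(\cC(\bbA\otimes\bbB))$ between the categories of display maps and distinguished squares.
\end{enumerate}
The first two are read off from the definitions in \cite[\S2]{Alm25}. The third is given by the statements $Sub^1_{s,s}$ and $Sub^2_{s,s}$ of \cite[\S4]{Alm25}.

\subsection{Bimodels}

For a functor $N:\cA\times\cB\to\Set$ and objects $a$, $b$ of positive length, consider the \emph{gap map}
\[
\gamma_N:N(a,b)\longrightarrow\partial N(a,b):=N(\partial a,b)\times_{N(\partial a,\partial b)}N(a,\partial b).
\]
It is a natural transformation of functors on $\D(\cA)\times\D(\cB)$.

\begin{lemma}\label{lem:gap}
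Suppose that all $N(1,b)$ and $N(a,1)$ are singletons. Then $N$ is a bimodel if and only if $\gamma_N$ is cartesian.
\end{lemma}

\begin{proof}
Fix $a'\to a$ in $\D(\cA)$, and consider the comparison maps
\[
c_b:N(a',b)\longrightarrow N(\partial a',b)\times_{N(\partial a,b)}N(a,b).
\]
If $c_{\partial b}$ is bijective, then the codomain of $c_b$ is identified with $\partial N(a',b)\times_{\partial N(a,b)}N(a,b)$. By induction on the length of $b$, all $c_b$ are bijective if and only if all naturality squares of $\gamma_N$ at the arrows $(a'\to a,\id_b)$ are pullbacks. The other variable is symmetric.
\end{proof}

\begin{definition}
A bimodel $N$ is \emph{loop-free} if $\gamma_N$ is loop-free (Definition \ref{def:lf}). A map of bimodels $f:N\to N'$ is \emph{full} if it maps $\gamma_N^{-1}(w)$ onto $\gamma_{N'}^{-1}(fw)$ for all $a$, $b$ and $w\in\partial N(a,b)$.
\end{definition}

The category $\Bim(\bbA,\bbB)$ is locally finitely presentable. To \emph{attach a cell} to $N$ along $w\in\partial N(a,b)$ is to freely adjoin an element $z$ at $(a,b)$ with $\gamma(z)=w$. A bimodel is \emph{cellular} if it is obtained from the initial one by a transfinite sequence of cell attachments. By the small object argument, full maps form the right class of a weak factorization system, and every bimodel receives a full map from a cellular one.

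\begin{lemma}\label{lem:sep}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $N$ is a loop-free bimodel, then all $N(a,-)$ and $N(-,b)$ are strictifiable.
\item If $f:N\to N'$ is full, then so are all $f(a,-)$ and $f(-,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry we need only treat $N(a,-)$ and $f(a,-)$.

(a) We show by induction on the length of $a$ that $N(a,-)$ is loop-free. Suppose that $z,z'\in N(a,b)$ have the same image in $N(a,\partial b)$ and in $\colim_{\D(\cB)}N(a,-)$. By the induction hypothesis they have the same image in $N(\partial a,b)$. So $\gamma_N(z)=\gamma_N(z')$, and loop freeness of $N$ gives $z=z'$.

(b) Fullness of $f$ says exactly that, for each $b$ of positive length, the map of $\bbA$-models
\[
N(-,b)\longrightarrow N(-,\partial b)\times_{N'(-,\partial b)}N'(-,b)
\]
is full. This map is then surjective at every $a$, which is the claim.
\end{proof}

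\begin{lemma}\label{lem:res}
Restriction along $\otimes$ defines a functor $\Res:\Mw(\bbA\otimes\bbB)\to\Bim(\bbA,\bbB)$ preserving limits and filtered colimits. It sends strictifiable models to loop-free bimodels, preserves and reflects full maps, and is faithful.
\end{lemma}

\begin{proof}
By (T2), the gap map of $\Res M$ is the restriction of the transformation $M(c)\to M(\partial c)$ along the functor in (T3). So it is cartesian, and it is loop-free if $M$ is. Limits and filtered colimits are pointwise on both sides. Fullness can be tested on sort axioms, so (T1) shows that it is preserved and reflected.

Finally, suppose that $\Res f=\Res g$, and let $e$ be the equalizer of $f$ and $g$. Then $\Res e$ is invertible, so $e$ is full and hence pointwise surjective. Thus $f=g$.
\end{proof}

\subsection{Strict models}

\begin{proposition}\label{prop:strict}
$\Res$ restricts to an equivalence between $\Ms(\bbA\otimes\bbB)$ and the category of loop-free bimodels.
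\end{proposition}

\begin{proof}
Let $N$ be a loop-free bimodel. We construct a family-valued model $M_N$ of $\bbA\otimes\bbB$, in the form recalled in \S\ref{app:conv}. We do not distinguish contexts from their classes.

\medskip\noindent\emph{Step 1: elements as matrices.}
Let $\Val=\colim_{\D(\cA)\times\D(\cB)}N(a,b)$. For $w\in\partial N(a,b)$, let $\Val_w$ be the fibre of $\Val\to\colim\partial N$ over the class of $w$. Loop freeness says that $z\mapsto[z]$ is a bijection $\gamma_N^{-1}(w)\to\Val_w$.

A derivable term $\bX\vdash u:U$ gives a section $\bar u:\bX\to(\bX,x:U)$. For $z\in N(\bX,\bY)$ and terms $u$, $v$ in contexts $\bX$, $\bY$, put
\[
z\langle u,v\rangle=[N(\bar u,\bar v)z]\in\Val.
\]
This depends on $u$ and $v$ only up to provable equality. For a context morphism $\mathbf f$, the composite $\bar u\circ\mathbf f$ equals $\overline{u[\mathbf f]}$ followed by the top arrow of a distinguished square. Hence
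\begin{equation}\label{eq:nat}
(N(\mathbf f,\mathbf g)z)\langle u,v\rangle=z\langle u[\mathbf f],v[\mathbf g]\rangle.
\end{equation}
If $x$ and $y$ are the last variables of $\bX$ and $\bY$, then $z\langle x,y\rangle=[z]$. Indeed, $\bar x$ followed by the top arrow of the distinguished square over $\bX\to\partial\bX$ is the identity, and likewise for $\bar y$.

Let $\mat(z)$ be the matrix $(z\langle x_i,y_j\rangle)_{i,j}$, indexed by the variables of $\bX$ and $\bY$. An element $w\in\partial N(\bX,\bY)$ similarly gives a matrix $\mat(w)$ with no last entry. By \eqref{eq:nat}, $\mat(z)$ is $\mat(\gamma_Nz)$ completed by the entry $[z]$. By induction on the lengths of the contexts, $\mat$ is injective on each $N(\bX,\bY)$ and each $\partial N(\bX,\bY)$.

\medskip\noindent\emph{Step 2: the symbols.}
Let $S$, $T$ be sort symbols of $\bbA$, $\bbB$. Let $a$, $b$ be the objects given by their axioms, with last variables $x$, $y$. Let $s$, $t$ be term symbols, introduced in contexts $\bX$, $\bY$. Interpret the symbols of $\bbA\otimes\bbB$ by
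\begin{align*}
ST(\mat\,w)&=\Val_w &&(w\in\partial N(a,b)),\\
St(\mat\,z)&=z\langle x,t(y_1,\dots,y_n)\rangle &&(z\in N(a,\bY)),\\
sT(\mat\,z)&=z\langle s(x_1,\dots,x_m),y\rangle &&(z\in N(\bX,b)).
\end{align*}

\medskip\noindent\emph{Step 3: the expressions.}
Write $u\otimes v$ and $u\bullet v$ for the two tensor term expressions of \cite[\S2.1]{Alm25}. We claim that
\begin{equation}\label{eq:term}
\text{at the valuation $\mat(z)$, both $u\otimes v$ and $u\bullet v$ have value $z\langle u,v\rangle$.}
\end{equation}
Here an augmented sort judgment $(\bX\vdash U\ \mathsf{sort},x)$ is read as the term $x$ in context $(\bX,x:U)$. By \eqref{eq:nat} the claim is stable under extending the contexts. We follow the recursion that defines the expressions.
\begin{itemize}
\item If $u$ and $v$ are variables, the claim is the definition of $\mat(z)$.
\item Let $u=x$ be a variable of sort $S(s_1,\dots,s_k)$ and let $v=t(t_1,\dots,t_\ell)$. The expression is $St(\mathbf f\otimes\mathbf g)$ for the context morphisms $\mathbf f=(s_1,\dots,s_k,x)$ and $\mathbf g=(t_1,\dots,t_\ell)$. By induction and \eqref{eq:nat}, its matrix of arguments has value $\mat(N(\mathbf f,\mathbf g)z)$. By Step 2 and \eqref{eq:nat}, its value is $z\langle x,v\rangle$. The case where only $v$ is a variable is symmetric.
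\item If neither is a variable, then $u\otimes v$ is $(x\otimes v)[u\otimes y_j\mid xy_j]_j$. By induction, the substitution turns the valuation $\mat(z)$ into $\mat(N(\bar u,\id)z)$. There $x\otimes v$ has value $(N(\bar u,\id)z)\langle x,v\rangle=z\langle u,v\rangle$. The expression $u\bullet v=(u\otimes y)[x_i\otimes v\mid x_iy]_i$ is treated symmetrically.
\end{itemize}
Now let $\bX\vdash U\ \mathsf{sort}$ and $\bY\vdash V\ \mathsf{sort}$ be derivable, with head symbols $S$ and $T$, and let $w\in\partial N((\bX,x:U),(\bY,y:V))$. By \eqref{eq:term}, the arguments of $U\otimes V=ST(\cdots)$ evaluate at $\mat(w)$ to $\mat(w')$, where $w'\in\partial N(a,b)$ is the image of $w$ under an arrow of $\D(\cA)\times\D(\cB)$. Since $\Val_{w'}=\Val_w$, we get that
\begin{equation}\label{eq:sort}
\text{at the valuation $\mat(w)$, the sort $U\otimes V$ has value $\Val_w$.}
\end{equation}

\medskip\noindent\emph{Step 4: the axioms.}
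A valuation of $\partial(\bX\otimes\bY)$ is a compatible pair of valuations of $\partial\bX\otimes\bY$ and $\bX\otimes\partial\bY$. So \eqref{eq:sort} and induction on lengths show that the valuations of $\partial(\bX\otimes\bY)$ are exactly the $\mat(w)$, and those of $\bX\otimes\bY$ are exactly the $\mat(z)$. In particular, each symbol has the correct domain.

Consider the term axiom obtained from $\bX\vdash U\ \mathsf{sort}$ and $\bY\vdash v:V$, at a valuation $\mat(z)$. Put $z'=N(\id,\bar v)z$. The term has value $z\langle x,v\rangle=[z']$. Its declared sort is $(U\otimes V)[x_i\otimes v\mid x_iy]_i$, which has value $\Val_{\gamma_Nz'}$ by \eqref{eq:term} and \eqref{eq:sort}. So the axiom holds, and the other term axioms are symmetric.

Each equality axiom compares either $u\otimes v$ with $u\bullet v$, or two tensor expressions whose factors are provably equal \cite[\S2.2]{Alm25}. These hold by \eqref{eq:term} and \eqref{eq:sort}. We thus have a model $M_N$. By \eqref{eq:nat} and \eqref{eq:term}, $\mat$ is an isomorphism of bimodels $N\cong\Res M_N$.

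\medskip\noindent\emph{Step 5: morphisms.}
A map $h:N\to N'$ of loop-free bimodels induces a function between the sets $\Val$. This function respects the interpretations of all symbols. Applied entrywise, it gives a map $M_N\to M_{N'}$ that restricts to $h$.

It remains to see that every family-valued model $M$ is isomorphic to some $M_N$. Take $N=\Res M$. By (T3), sending $[z]$ to the last entry of the tuple $z$ is a well-defined function on $\Val$. It sends $z\langle u,v\rangle$ to the value of $u\otimes v$ at $z$ in $M$. So it sends $\mat(z)$ to $z$ and commutes with the term symbols. It is bijective on the fibres of each sort symbol, and therefore gives $M_N\cong M$. As $\Res$ is faithful, the proof is complete.
\end{proof}

\subsection{Weak models}

The next lemma recovers the weak models of a theory from its strictifiable ones.

\begin{lemma}\label{lem:recog}
Let $\mathbb T$ be a theory and $F:K\to\cC(\mathbb T)$ a functor. Let $\cM\subset\Set^K$ be a replete full subcategory, closed under finite limits, such that restriction along $F$ defines a functor $F^*:\Mw(\mathbb T)\to\cM$. Suppose given a class of pointwise surjective maps in $\cM$, called full, that contains the isomorphisms and is stable under pullback. Assume that
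\begin{enumerate}[label=(\roman*)]
\item $F^*$ preserves and reflects full maps;
\item $F^*$ is fully faithful on $\Ms(\mathbb T)$;
\item the essential image $\cS$ of $\Ms(\mathbb T)$ is closed under subobjects in $\cM$.
\end{enumerate}
Then $F^*$ is fully faithful, and its essential image consists of the objects that receive a full map from an object of $\cS$.
\end{lemma}

\begin{proof}
Faithfulness follows as in Lemma \ref{lem:res}. Let $h:F^*M\to F^*M'$ be given. By Lemma \ref{lem:cover} there are full maps $p:X\to M$ and $p':X'\to M'$ with $X$, $X'$ strictifiable. The pullback $F^*X\times_{F^*M'}F^*X'$ is a subobject of $F^*(X\times X')$. By (iii) and (ii), it has the form $F^*Z$ with $Z$ strictifiable, and its projections come from maps $q:Z\to X$ and $q':Z\to X'$.

By (i), $q$ is full, so $pq$ is pointwise surjective. We have $F^*(p'q')=h\circ F^*(pq)$. By faithfulness, $p'q'$ coequalizes the kernel pair of $pq$. Hence $p'q'=gpq$ for some $g:M\to M'$, and then $F^*g=h$.

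Each $F^*M$ receives the full map $F^*p$ from an object of $\cS$. Conversely, let $F^*X\to N$ be full, with $X$ strictifiable. By (iii) its kernel pair has the form $F^*E$. Since $F^*$ is fully faithful and preserves limits, $E$ is an equivalence relation on $X$. Its projections are full by (i). By Lemma \ref{lem:quot} the pointwise quotient $X/E$ is a weak model, and $F^*(X/E)\cong N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Apply Lemma \ref{lem:recog} to $\otimes:\cA\times\cB\to\cC(\bbA\otimes\bbB)$ and $\cM=\Bim(\bbA,\bbB)$. Full maps of bimodels are pointwise surjective by Lemma \ref{lem:sep}(b). Conditions (i), (ii) and (iii) follow from Lemma \ref{lem:res}, Proposition \ref{prop:strict} and Lemma \ref{lem:lf}(a). Finally, $\Res$ preserves limits and filtered colimits between locally presentable categories, so it has a left adjoint \cite{AdaRos94}.
\end{proof}

\begin{corollary}\label{cor:crit}
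$\Res_{\bbA,\bbB}$ is an equivalence if and only if every cellular bimodel is loop-free.
\end{corollary}

\begin{proof}
Every bimodel receives a full map from a cellular one. Conversely, a full map onto a cellular bimodel has a section, and subobjects of loop-free bimodels are loop-free.
\end{proof}

We will also use the lemma to compute the weak models of some particular theories.

\begin{corollary}\label{cor:flatsym}
Let $\bbB$ be obtained from a theory without sort equality axioms by adding one axiom $\bY\vdash V\equiv V'\ \mathsf{sort}$. Let $\bbB^\flat$ be obtained by adding instead an operation $\theta$ from $V$ to $V'$ and an inverse for it. Let $\cS$ be the class of $\bbB^\flat$-models isomorphic to a family-valued one in which $\theta$ consists of identity maps.

If $\cS$ is closed under submodels, then restriction identifies $\Mw(\bbB)$ with the full subcategory of $\Mw(\bbB^\flat)$ on the models that receive a full map from a member of $\cS$.
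\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:recog} to the functor $\cC(\bbB^\flat)\to\cC(\bbB)$ that interprets $\theta$ as the identity. Condition (i) holds because the two theories have the same sort axioms. Condition (ii) follows from the description of morphisms in \S\ref{app:conv}.
\end{proof}

\section{Tensoring with a cofibrant theory}\label{sec:descent}

By Lemma \ref{lem:sep}(a), a loop-free bimodel is loop-free in each variable. We now study when loop freeness in one variable suffices.

\begin{definition}\label{def:D}
A theory $\bbA$ satisfies the \emph{descent condition} if the following holds. Let $I$ be a small category and $T\to V$ a cartesian transformation of diagrams $I\to\Mw(\bbA)$. Suppose that, for each $a\in\cA$, the transformation $T_i(a)\to V_i(a)$ of functors on $I$ is loop-free. Then the cartesian transformation
\begin{equation}\label{eq:D}
T_i(a)\longrightarrow T_i(\partial a)\times_{V_i(\partial a)}V_i(a)
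\end{equation}
of functors on $\D(\cA)\times I$ is loop-free.
\end{definition}

\begin{lemma}\label{lem:cofD}
Cofibrant theories satisfy the descent condition.
\end{lemma}

\begin{proof}
For fixed $a$, the transformation \eqref{eq:D} maps to $T_i(a)\to V_i(a)$ injectively on fibres, so it is loop-free on $I$. If $\bbA$ has no sort equality axioms, each component of $\D(\cA)$ has a terminal object, and Lemma \ref{lem:lf}(b) applies.

In general, take contextual functors $j:\cA\to\cA'$ and $r:\cA'\to\cA$ with $rj=\id$, where $\cA'$ is presented without sort equality axioms. Precompose $T$ and $V$ with $r$, apply the first case, and restrict along $\D(j)\times I$.
\end{proof}

\begin{construction}\label{con:DI}
For a small category $I$, let $\bbD_I$ be the following theory. For each $i\in I$ it has a closed sort $V_i$ and a sort $T_i(v)$ depending on $v:V_i$, each with an equality sort (\S\ref{app:eq}). For each arrow $\alpha:i\to j$ it has an operation $v:V_i\vdash\alpha v:V_j$. The remaining axioms are functoriality of these operations and $T_i(v)\equiv T_j(\alpha v)$.

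By Lemma \ref{lem:eq}, full maps of $\bbD_I$-models are invertible and $\Mw(\bbD_I)=\Ms(\bbD_I)$. Evaluation identifies this category with that of loop-free cartesian transformations $T\to V$ of functors $I\to\Set$. Indeed, given such a transformation, we obtain a family-valued model by letting $T_i(v)$ be the fibre of $\colim T\to\colim V$ over the class of $v$.
\end{construction}

\begin{proposition}\label{prop:D}
The following are equivalent for a theory $\bbA$.
\begin{enumerate}[label=(\roman*)]
\item $\bbA$ satisfies the descent condition.
\item For every $\bbB$, the functor $\Res$ restricts to an equivalence $\Ms(\bbA\otimes\bbB)\simeq\Mod(\cA,\Ms(\bbB))$.
\item $\Res_{\bbA,\bbD_I}$ is an equivalence for every small category $I$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii). Let $N$ be a bimodel with all $N(a,-)$ strictifiable. Take $I=\D(\cB)$, $T_b=N(-,b)$ and $V_b=N(-,\partial b)$. Then \eqref{eq:D} is $\gamma_N$, so $N$ is loop-free. Now use Lemma \ref{lem:sep}(a) and Proposition \ref{prop:strict}.

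(ii)$\Rightarrow$(iii). Since $\Ms(\bbD_I)=\Mw(\bbD_I)$, the fully faithful functor $\Res_{\bbA,\bbD_I}$ is essentially surjective.

(iii)$\Rightarrow$(i). A transformation $T\to V$ as in Definition \ref{def:D} is a model of $\cA$ in $\Mw(\bbD_I)$, that is, a bimodel $N$. By Theorem \ref{A} there is a full map $N'\to N$ with $N'$ loop-free. It is invertible by Lemma \ref{lem:sep}(b) and Construction \ref{con:DI}. So $\gamma_N$ is loop-free. The transformation \eqref{eq:D} is its restriction along the functor $I\to\D(\cC(\bbD_I))$ that sends $i$ to $(v:V_i,\,t:T_i(v))$.
\end{proof}

Let $\Seq$ be the theory of one closed sort with an equality sort. It has no sort equality axioms, and $\Mw(\Seq)\simeq\Set$. Hence $\Bim(\bbA,\Seq)\simeq\Mw(\bbA)$.

\begin{proof}[Proof of Theorem \ref{B}]
Loop freeness of a bimodel is symmetric in the two theories. So if $\bbB$ is cofibrant, Lemma \ref{lem:cofD} and the first part of the preceding proof show that $N$ is loop-free if and only if all $N(-,b)$ are strictifiable. Hence
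\[
\Ms(\bbA\otimes\bbB)\simeq\Mod(\cB,\Ms(\bbA))\simeq\Ms(\bbA)\otimes\Mw(\bbB).
\]
We have $\Mw(\bbB)=\Ms(\bbB)$, by the descent condition with $I$ a point and $V$ terminal. This proves (1). If $\Ms(\bbA)=\Mw(\bbA)$, then every bimodel is loop-free, which gives one direction of (2).

For the other, take $\bbB=\Seq$. Full maps of bimodels are then invertible, by Lemmas \ref{lem:sep}(b) and \ref{lem:eq}. So the image of $\Res$ consists of the loop-free bimodels, and we obtain
\begin{equation}\label{eq:Seq}
\Mw(\bbA\otimes\Seq)\simeq\Ms(\bbA).
\end{equation}
Under this equivalence $\Res_{\bbA,\Seq}$ becomes the inclusion $\Ms(\bbA)\subset\Mw(\bbA)$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{A family invariant under an involution}\label{ex:inv}

Let $\bbG$ be the following variant of the theory in \cite[Remark B.54]{BarHen25}:
\begin{gather*}
\vdash X\ \mathsf{sort},\qquad x:X\vdash sx:X,\qquad x:X\vdash ssx\equiv x:X,\\
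x:X\vdash P(x)\ \mathsf{sort},\qquad x:X\vdash P(x)\equiv P(sx)\ \mathsf{sort}.
\end{gather*}
Its weak models can be computed by Corollary \ref{cor:flatsym}; compare the similar example in \cite{Alm26b}. A model of $\bbG^\flat$ has bijections $\theta_x:P(x)\to P(sx)$. It lies in $\cS$ if and only if $\theta_{sx}\theta_x=\id$ for all $x$, and $\theta_x=\id$ whenever $sx=x$. This class is closed under submodels.

The first equation passes to quotients, and it says that $P\to X$ is a map of $C_2$-sets. Every map of $C_2$-sets receives a full map from $C_2\times P\to C_2\times X$, which lies in $\cS$. So $\Mw(\bbG)$ is the presheaf topos of maps of $C_2$-sets. Its subcategory $\Ms(\bbG)$ consists of the maps for which the action is trivial on the fibres over fixed points.

\begin{proposition}\label{prop:counter}
The categories $\Mw(\bbG\otimes\Seq)$ and $\Mw(\bbG)\otimes\Mw(\Seq)$ are not equivalent.
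\end{proposition}

\begin{proof}
The second is the topos $\Mw(\bbG)$, in which every equivalence relation is a kernel pair. The first is $\Ms(\bbG)$ by \eqref{eq:Seq}. Take the non-strictifiable model $Q=(C_2\to1)$ and a full map $Z\to Q$ with $Z$ strictifiable. Its kernel pair is an equivalence relation in $\Ms(\bbG)$. If it were the kernel pair of a map $Z\to Z'$ in $\Ms(\bbG)$, then $Q$ would embed in $Z'$ and so be strictifiable.
\end{proof}

\subsection{Pointed models}

Let $\mathbb P$ be the theory of pointed sets. A bimodel of $(\bbG,\mathbb P)$ is a map $P\to X$ of $C_2$-sets with fixed base points. Loop freeness and fullness are those of the underlying $\bbG$-models.

If such a bimodel receives a full map from a loop-free one, then $C_2$ acts trivially on the fibre over the base point. The converse follows by pulling $P$ back along $\{*\}\sqcup(C_2\times X)\to X$. So $\Mw(\bbG\otimes\mathbb P)$ is defined by triviality of the action over the base point, and $\Ms(\bbG\otimes\mathbb P)$ by triviality over all fixed points. Both inclusions
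\[
\Ms(\bbG\otimes\mathbb P)\subset\Mw(\bbG\otimes\mathbb P)\subset\Bim(\bbG,\mathbb P)
\]
are therefore proper.

\subsection{A loop that involves both factors}\label{ex:double}

Let $\bbD=\bbD_{C_2}$. This is $\bbG$ with equality sorts added, and $\Mw(\bbD)=\Ms(\bbD)\simeq\Ms(\bbG)$.

Let $G=C_2\times C_2$ and let $H$ be its quotient by the diagonal subgroup. The first factor of $G$ acts freely on $G$ and $H$, so $T=(G\to H)$ and $V=(H\to H)$ are $\bbD$-models. The second factor makes the quotient map $T\to V$ a cartesian transformation over $I=C_2$.

For $a$ of positive length, $V(a)$ maps equivariantly to $H$, so the second factor acts freely on it. Hence every $T(a)\to V(a)$ is loop-free. But at $a=(x:X,\,p:P(x))$ the map \eqref{eq:D} is $G\to H$. The diagonal element of $G$ acts trivially on $H$ and non-trivially on $G$, so \eqref{eq:D} is not loop-free.

By the last part of the proof of Proposition \ref{prop:D}, $\Res_{\bbD,\bbD}$ is not an equivalence, although all weak models of $\bbD$ are strictifiable. In particular, the comparison functor in Theorem \ref{B}(1) need not be an equivalence when neither factor is cofibrant. Also, $\bbD$ is not cofibrant, by Lemma \ref{lem:cofD}. So the class of theories in Theorem \ref{B}(2) is strictly larger than that of cofibrant theories.

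\section{Some consequences of rigidity}\label{sec:rigid}

In this section and the next, ``model'' means weak model.

\begin{definition}\label{def:R}
A theory $\bbA$ satisfies the \emph{rigidity condition} if the following holds. Let $X:I\to\Mw(\bbA)$ be a small diagram, let $\colim X\to Y$ be a cofibration (\S\ref{app:full}), and let $i,j\in I$. Let
\[
Z_{ij}\subset X_i\times_YX_j
\]
be the subfunctor whose elements at $a$ are the pairs identified in the colimit of sets $\colim_kX_k(a)$. Then $Z_{ij}$ is rigid.
\end{definition}

We will show that this is equivalent to condition (2) of Theorem \ref{C}, and that it makes cellular bimodels loop-free in the second variable.

\subsection{The rigid topology}

\begin{lemma}\label{lem:top}
For any theory $\bbA$, the rigid subfunctors of the representable models $\yo(a)$ are the covering sieves of a Grothendieck topology on $\cA^{op}$. A subfunctor of a model is dense for this topology if and only if it is rigid.
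\end{lemma}

\begin{proof}
A model is rigid in itself. Rigidity is stable under pullback along a map of models $M'\to M$, because an automorphism over $M'$ is also an automorphism over $M$.

Now let $S\subset M$ be rigid. Let $S'\subset M$ be such that $m^{-1}(S')\subset\yo(a)$ is rigid for all $a$ and $m\in S(a)$. We claim that $S'$ is rigid. Let $\theta$ be an automorphism of $P$ over $M$ fixing the elements over $S'$, and let $p\in P(a)$ lie over $m\in S(a)$. The induced automorphism of $P\times_M\yo(a)$ fixes the elements over $m^{-1}(S')$, so it is the identity. It therefore fixes $(p,\id_a)$, and $\theta p=p$. As $S$ is rigid, $\theta=\id$.

This proves the transitivity axiom. Taking $S=M$ shows that dense subfunctors are rigid, and the converse is stability under pullback.
\end{proof}

Write $\cE_\bbA$ for the topos of sheaves and $L:\Set^\cA\to\cE_\bbA$ for sheafification. We will use the following fact about a small diagram $X$ in a Grothendieck topos:
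\begin{equation}\label{eq:zig}
\text{the limits of $X$ along the zigzags from $i$ to $j$ jointly cover }X_i\times_{\colim X}X_j.
\end{equation}
It holds in $\Set$, hence in presheaf categories, and it is preserved by sheafification.

\begin{proposition}\label{prop:topos}
The rigidity condition is equivalent to condition (2) of Theorem \ref{C}. When it holds:
\begin{enumerate}[label=(\alph*)]
\item the union of the images of a jointly epic family in $\Mw(\bbA)$ is rigid;
\item one can take $U$ to be the restriction of $L$ to $\Mw(\bbA)$;
\item every sheaf is a model.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $U$ is as in Theorem \ref{C}. Monomorphisms in a Grothendieck topos are closed under pushout, transfinite composition and retracts, so $U$ sends all cofibrations to monomorphisms. In the setting of Definition \ref{def:R} we get
\[
U(X_i\times_YX_j)\cong UX_i\times_{\colim UX}UX_j.
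\]
By \eqref{eq:zig}, the limits of $X$ along zigzags from $i$ to $j$ form a family over $X_i\times_YX_j$ that becomes jointly epic under $U$. The union of its images is $Z_{ij}$, which is therefore rigid.

Conversely, assume the rigidity condition.

(a) Let $(M_k\to M)$ be jointly epic. Consider the diagram formed by the $M_k$ and two copies of $M$, with each $M_k$ mapping to both copies. Its colimit is $M$. Take $Y=M$, and let $i$, $j$ be the two copies. Then $Z_{ij}\subset M\times_MM=M$ is the union of the images.

(b) Let $U$ be the restriction of $L$. It preserves finite limits, and it has property (2c) by Lemma \ref{lem:top}. Let $\colim X\to Y$ be a cofibration and let $C$ be the pointwise colimit of $X$. Density of all the $Z_{ij}$ says that $C\to Y$ is locally injective. So $\colim UX=LC\to UY$ is a monomorphism.

Taking $I$ to be a point gives (2b). If instead $Y=\colim X$, then the image of $C$ is dense by (a), so $LC\to UY$ is invertible. Thus $U$ preserves colimits.

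(c) For a sheaf $G$ we have $G(a)\cong\cE_\bbA(U\yo(a),G)$. The functor $U\yo$ sends $1$ to an initial object and distinguished squares to pushouts. So $G$ is a model.
\end{proof}

\subsection{Cellular bimodels}

Assume that $\bbA$ satisfies the rigidity condition, and let $\bbB$ be any theory. We work with arbitrary functors $N:\cA\to\Mw(\bbB)$, also viewed as functors on $\cA\times\cB$.

Call $N$ \emph{sheaf-valued} if each $N(-,b)$ is a sheaf. Such an $N$ is a bimodel, by Proposition \ref{prop:topos}(c). Since $L$ is left exact, the formula $(LN)(-,b)=L(N(-,b))$ defines a reflection onto the sheaf-valued functors.

For a finitely presentable $\bbB$-model $K$, let $N^K:\cA\to\Set$ send $a$ to the set of maps $K\to N(a)$. We have $(LN)^K\cong L(N^K)$, because this holds for representable $K$ and is stable under finite colimits and retracts. Let $S_K(N)\subset N^K$ consist of the maps that factor through a representable $\bbB$-model. We call $N$ \emph{locally ind-representable} if $S_K(N)$ is dense in $N^K$ for every finitely presentable $K$.

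Equivalently, the maps $L(N^{\yo(b)})\to L(N^K)$ induced by all maps $K\to\yo(b)$ are jointly epic. Hence this property depends only on $LN$.

\begin{lemma}\label{lem:locflat}
Every cellular bimodel is locally ind-representable.
\end{lemma}

\begin{proof}
The initial bimodel has exactly one map to each sheaf-valued functor, and so does the constant functor at the initial $\bbB$-model $\yo(1)$. They therefore have the same sheafification, and the latter is locally ind-representable. The property is stable under filtered colimits, which are pointwise and preserved by $(-)^K$.

It remains to treat a bimodel $N'$ obtained by attaching a cell along $w\in\partial N(a,b)$ to a locally ind-representable bimodel $N$. Put $\widetilde N=LN$, and let $W\subset\yo(a)$ be the pointwise image of $\yo(\partial a)\to\yo(a)$. By Proposition \ref{prop:topos}(b), the surjection $\yo(\partial a)\to W$ is inverted by $L$. So the image of $w$ in $\partial\widetilde N(a,b)$ amounts to maps
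\[
W\longrightarrow\widetilde N(-,b),\qquad\yo(a)\longrightarrow\widetilde N(-,\partial b)
\]
that are compatible on $W$. Writing $\cdot$ for copowers, define $N'':\cA\to\Mw(\bbB)$ by letting $N''(c)$ be the pushout of
\[
\widetilde N(c)\longleftarrow\big(W(c)\cdot\yo(b)\big)\sqcup_{W(c)\cdot\yo(\partial b)}\big(\cA(a,c)\cdot\yo(\partial b)\big)\longrightarrow\cA(a,c)\cdot\yo(b).
\]
For sheaf-valued $G$, a map $N''\to G$ is a map $h:N\to G$ together with an element $z\in G(a,b)$ such that $\gamma_G(z)=h(w)$. This is also the description of a map $N'\to G$. So $LN''\cong LN'$, and it suffices to treat $N''$.

The model $N''(c)$ is obtained from $\widetilde N(c)$ by attaching one copy of $\yo(\partial b)\to\yo(b)$ for each element of $\cA(a,c)\setminus W(c)$. Given $k:K\to N''(c)$, choose $k_0:K_0\to\widetilde N(c)$ as in Lemma \ref{lem:cell}. Since $\widetilde N$ is locally ind-representable, the arrows $g:c\to c'$ such that $\widetilde N(g)k_0$ factors through a representable form a covering sieve. For each of them, $N''(g)k$ factors through a representable as well.
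\end{proof}

\begin{proposition}\label{prop:cellular}
If $\bbA$ satisfies the rigidity condition and $N\in\Bim(\bbA,\bbB)$ is cellular, then every $N(a,-)$ is strictifiable.
\end{proposition}

\begin{proof}
Fix a closed zigzag $\zeta$ in $\D(\cB)$, starting at $b_0$, and let $K=K_\zeta$ be as in Lemma \ref{lem:rep}. Then $N^K$ is an $\bbA$-model, whose elements at $a$ are the closed lifts of $\zeta$ to $N(a,-)$. Transport along these lifts defines an automorphism $\theta$ over $N^K$ of the $\bbA$-model
\[
N^K\times_{N(-,\partial b_0)}N(-,b_0).
\]
By Lemma \ref{lem:rep}, $\theta$ fixes the elements over $S_K(N)$. This subfunctor is dense by Lemma \ref{lem:locflat}, hence rigid by Lemma \ref{lem:top}. So $\theta=\id$. As $\zeta$ was arbitrary, every $N(a,-)$ is loop-free.
\end{proof}

\section{The flat theories}\label{sec:flat}

\subsection{Flatness implies rigidity}

\begin{proposition}\label{prop:nec}
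A flat theory satisfies the rigidity condition.
\end{proposition}

\begin{proof}
Let $\bbA$ be flat, and fix a small category $I$ with objects $i$, $j$.

\medskip\noindent\emph{The test theory.}
Let $\bbB$ have the following symbols and axioms:
\begin{itemize}
\item closed sorts $X_k$ for $k\in I$, each with an equality sort, and operations and equations making them an $I$-diagram;
\item a closed sort $Y$, with no equality sort, and operations $c:X_k\to Y$ forming a cocone;
\item a sort $P(x,x',y)$ depending on $x:X_i$, $x':X_j$ and $y:Y$;
\item the axiom $x:X_i,\,x':X_j\vdash P(x,x',cx)\equiv P(x,x',cx')\ \mathsf{sort}$.
\end{itemize}
A model of $\bbB^\flat$ has bijections $\theta_{x,x'}:P(x,x',cx)\to P(x,x',cx')$. Different pairs $(x,x')$ involve different fibres of $P$. So the model lies in $\cS$ if and only if $\theta_{x,x'}=\id$ whenever $cx=cx'$. This class is closed under submodels, and Corollary \ref{cor:flatsym} applies.

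We claim that a $\bbB^\flat$-model comes from a weak $\bbB$-model as soon as
\begin{equation}\label{eq:test}
\theta_{x,x'}=\id\quad\text{whenever $x$ and $x'$ are identified in }\colim_kX_k.
\end{equation}
To see this, replace $Y$ by $(\colim_kX_k)\sqcup Y$, let the cocone land in the first summand, and pull back $P$ and $\theta$. By \eqref{eq:test} the resulting model lies in $\cS$, and its map to the original one is full.

\medskip\noindent\emph{The test bimodel.}
Now let $X:I\to\Mw(\bbA)$ be a diagram and $\colim X\to Y$ a cofibration, with cocone $c$. Put $\Lambda=X_i\times_YX_j$. Let $\theta$ be an automorphism of a model $P$ over $\Lambda$ that fixes the elements over $Z_{ij}$. We must show that $\theta=\id$.

Regard $P$ as lying over $X_i\times X_j\times Y$, through the map $(x,x')\mapsto(x,x',cx)$ on $\Lambda$. Evaluating at $a\in\cA$ gives a $\bbB^\flat$-model. If $(x,x')\in\Lambda(a)$, then $\theta_{x,x'}$ is the restriction of $\theta$; otherwise its domain and codomain are both empty. This model satisfies \eqref{eq:test}. The functor $\Mw(\bbB)\to\Mw(\bbB^\flat)$ is fully faithful, so it reflects limits. We thus obtain a model of $\cA$ in $\Mw(\bbB)$, that is, a bimodel $N$.

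By flatness and Theorem \ref{A}, there is a full map $f:N'\to N$ with $N'$ loop-free. Denote the components of $N'$ with primes. By Lemmas \ref{lem:sep}(b) and \ref{lem:eq}, $f$ identifies the diagram $X'$ with $X$. By Lemma \ref{lem:sep}(b), $Y'\to Y$ is a full map of $\bbA$-models under $\colim X$. Since $\colim X\to Y$ is a cofibration, there is a map $\sigma:Y\to Y'$ with $c'=\sigma c$.

Hence every $(x,x')\in\Lambda(a)$ satisfies $c'x=c'x'$. As $N'(a,-)$ is strictifiable, $\theta'_{x,x'}=\id$. Finally, $f(a,-)$ is surjective on the fibres of $P$, so $\theta_{x,x'}=\id$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
A flat theory satisfies (1) by Proposition \ref{prop:D}, and (2) by Propositions \ref{prop:nec} and \ref{prop:topos}.

Conversely, assume (1) and (2), and let $N\in\Bim(\bbA,\bbB)$ be cellular. By Propositions \ref{prop:topos} and \ref{prop:cellular}, every $N(a,-)$ is strictifiable. By Proposition \ref{prop:D}, $N$ is loop-free. So $\Res_{\bbA,\bbB}$ is an equivalence by Corollary \ref{cor:crit}. The assertion about cofibrant theories is Lemma \ref{lem:cofD}.
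\end{proof}

\subsection{Flat and non-flat theories}

When $U$ can be chosen faithful, the criterion simplifies.

\begin{corollary}\label{cor:faithful}
Suppose that there is a faithful functor $U$ with properties (2a) and (2b) of Theorem \ref{C}. Then $U$ has property (2c), and $\bbA$ is flat if and only if $\Ms(\bbA)=\Mw(\bbA)$.
\end{corollary}

\begin{proof}
Suppose that a family over $M$ becomes jointly epic under $U$. Then so does its pullback along any $P\to M$, and by faithfulness that pullback is jointly epic. This gives (2c). Flatness implies $\Ms(\bbA)=\Mw(\bbA)$ by Theorem \ref{B}.

Conversely, assume this equality. Let $T\to V$ be as in Definition \ref{def:D}, and let $T_\infty=\colim T$ in $\Mw(\bbA)$. By \eqref{eq:zig} and the preceding paragraph, the kernel pair of $T_i\to V_i\times T_\infty$ has a jointly epic family pulled back from the limits of $T$ along zigzags from $i$ to $i$. The two projections agree on this family, because each $T(a)\to V(a)$ is loop-free. So $T_i\to V_i\times T_\infty$ is a monomorphism.

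Now take two elements in one fibre of \eqref{eq:D} with the same class in the colimit over $\D(\cA)\times I$. They have the same image in $V_i(a)$. They also have the same image in $T_\infty(a)$, because $T_\infty$ is loop-free. So they are equal, and the descent condition holds.
\end{proof}

\begin{example}
The following theories are flat. None of them has sort equality axioms.
\begin{enumerate}[label=(\arabic*)]
\item Type signatures. Their models form a presheaf category in which the sort axioms give boundary inclusions \cite[\S3.3]{Alm25}. Take $U=\id$.
\item Multisorted Lawvere theories whose models form a topos, such as theories of diagrams and the theory of J\'onsson--Tarski algebras (see \cite{Joh85}). The generating cofibrations are coproduct injections, so again we take $U=\id$.
\item The theory of preorders, with a sort $x\le y$ any two of whose elements are equal. Take $U$ to be the underlying set.
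\item The theory of families of Boolean algebras. Here we take $U$ to be the index set, which is not faithful. It has both adjoints and satisfies (2b).

For (2c), let $\theta$ be an automorphism of $P$ over $M$ fixing the elements over a family that is surjective on indices. Then $\theta$ fixes all indices and all elements lying over some $0$. For an element $u$ of $P$, it therefore fixes $d=u\wedge\neg\theta u$. So $d=\theta d\le\theta u$, whence $d=0$ and $u\le\theta u$. Applying this to $\neg u$ gives $\theta u=u$.
\end{enumerate}
\end{example}

\begin{example}
The following theories fail the rigidity condition, so they are not flat. The first three cases use Proposition \ref{prop:topos}(a).
\begin{enumerate}[label=(\arabic*)]
\item Pointed sets, monoids, groups and rings. The empty family is jointly epic on the initial model $M_0$, which has an element. If $M$ has at least two elements, swapping the last two factors is a non-trivial automorphism of $M_0\times M\times M$ over $M_0$.
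\item Magmas, semigroups and semilattices. The subalgebras $\langle x\rangle$ and $\langle y\rangle$ are jointly epic in the free algebra on $x$, $y$. They are both disjoint from $\langle xy\rangle$. Use the swap on $\langle xy\rangle\times M\times M$.
\item Categories. The two generating arrows of $0\to1\to2$ form a jointly epic family. Swap two parallel arrows lying over their composite.
\item Posets and $\Seq$. The map from the chain $X=\{0<1\}$, respectively the set $X=\{0,1\}$, to a point is a cofibration. The diagonal of $X\times X$ is not rigid: swap two points lying over $(0,1)$.
\end{enumerate}
\end{example}

The two conditions in Theorem \ref{C} are independent. The theory $\Seq$ satisfies (1) but not (2). The theory $\bbG$ satisfies (2) with $U=\id$, but it is not flat.

\subsection{Flatness and weak equivalences}

A contextual functor is a \emph{weak equivalence} if it is an equivalence of categories and every display map of its codomain is isomorphic to the image of a display map. Every theory receives a weak equivalence from a cofibrant one \cite{Alm26b}. By \cite{Alm26a}, the tensor product is functorial and the functors $\otimes:\cA\times\cB\to\cC(\bbA\otimes\bbB)$ are natural.

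\begin{proposition}\label{prop:we}
A cofibrant theory $\bbA$ is flat if and only if $\bbA\otimes-$ preserves weak equivalences.
\end{proposition}

\begin{proof}
Let $F:\bbB'\to\bbB$ be a weak equivalence and put $G=\bbA\otimes F$. Then $F$ induces an equivalence $\Bim(\bbA,\bbB)\simeq\Bim(\bbA,\bbB')$, which is compatible through the functors $\Res$ with $G^*:\Mw(\bbA\otimes\bbB)\to\Mw(\bbA\otimes\bbB')$.

Suppose that $\bbA\otimes-$ preserves weak equivalences. Given $\bbB$, choose $F$ with $\bbB'$ cofibrant. Then $G^*$ is an equivalence, and so is $\Res_{\bbA,\bbB'}$ by Theorem \ref{B}. Hence so is $\Res_{\bbA,\bbB}$.

Conversely, if $\bbA$ is flat, then $G^*$ is an equivalence. Its left adjoint sends $\yo(c)$ to $\yo(Gc)$, so $G$ is fully faithful. By (T2), each display map $p_{a\otimes b}$ is isomorphic to some $G(p_{a\otimes b'})$. By (T1), every display map is a pullback of some $p_{a\otimes b}$. Induction on length now shows that all objects and display maps lie in the essential image of $G$.
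\end{proof}

\appendix

\section{An overview of strict and weak models}

\subsection{Conventions}\label{app:conv}

Let $\bbA$ be a theory and $\cA=\cC(\bbA)$. We write $1$ for the empty context and $p_a:a\to\partial a$ for the display map of an object of positive length. The category $\D(\cA)$ has these objects, and its arrows are the distinguished squares. Every object of $\D(\cA)$ maps to one given by a sort axiom. If $\bbA$ has no sort equality axioms, the latter objects are terminal in their components \cite{Tay99,Alm26b}.

We write $\Mod(\cA,\cK)$ for the category of functors $\cA\to\cK$ that send $1$ to a terminal object and distinguished squares to pullbacks. For locally presentable $\cK$ it is equivalent to $\Mw(\bbA)\otimes\cK$. In $\Mw(\bbA)=\Mod(\cA,\Set)$, limits and filtered colimits are pointwise. The representable functors $\yo(a)=\cA(a,-)$ are finitely presentable models, $\yo(1)$ is initial, and $\yo$ sends distinguished squares to pushouts. The \emph{fibres} of a model $M$ are those of the maps $M(p_a)$.

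A family-valued model is a contextual functor $\cA\to\Fam$. We use its usual description by generators \cite{Car86}. Each sort symbol is interpreted as a partial function from tuples to sets, and each term symbol as a partial function on tuples. A \emph{valuation} of a context assigns to each variable an element of the value of its sort. The requirements are that each symbol be defined exactly on the valuations of the context of its axiom, and that each axiom hold at every valuation of its context.

A natural transformation between two such models amounts to functions between the fibres of the sort symbols. These must commute with the term symbols and induce the same function on the two sides of each sort equality axiom.

\subsection{Loop freeness}

Let $\alpha:E\to B$ be a \emph{cartesian} transformation of functors $I\to\Set$, meaning that its naturality squares are pullbacks. Every zigzag in the category of elements of $B$ induces a bijection between fibres of $\alpha$, called \emph{transport}.

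\begin{definition}\label{def:lf}
We call $\alpha$ \emph{loop-free} if transport along every closed zigzag is the identity. Equivalently, two elements of one fibre with the same class in $\colim E$ are equal. Equivalently again, each fibre of $\alpha$ maps bijectively onto the corresponding fibre of $\colim E\to\colim B$.
\end{definition}

\begin{lemma}\label{lem:lf}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Loop freeness is stable under restriction along functors $I'\to I$, under products and under filtered colimits. If $\alpha'\to\alpha$ is a map of cartesian transformations that is injective on fibres and $\alpha$ is loop-free, then so is $\alpha'$.
\item Suppose that each component of $I$ has a terminal object. A cartesian transformation over $I\times J$ is loop-free if its restriction to each $\{i\}\times J$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), transport commutes with maps of cartesian transformations, and a closed zigzag involves finitely many elements and equations. For (b), we have $\colim E=\coprod_t\colim_JE(t,-)$, with one terminal object $t$ for each component. Each fibre at $(i,j)$ maps bijectively to a fibre at $(t,j)$.
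\end{proof}

A weak model $M$ is \emph{loop-free} if the transformation $M(a)\to M(\partial a)$ over $\D(\cA)$ is.

\begin{theorem}[Almeida \cite{Alm26b}]
A weak model is strictifiable if and only if it is loop-free.
\end{theorem}

So $\Ms(\bbA)$ is closed under submodels, limits and filtered colimits, and it is locally presentable \cite{AdaRos94}. It equals $\Mw(\bbA)$ if $\bbA$ has no sort equality axioms.

\begin{lemma}\label{lem:rep}
Let $\zeta=(a_0,\dots,a_n=a_0)$ be a closed zigzag in $\D(\cA)$. A \emph{closed lift} of $\zeta$ to a model $M$ is a family $x_k\in M(\partial a_k)$, compatible with the arrows of $\zeta$, with $x_n=x_0$. Closed lifts are represented by a finitely presentable model $K_\zeta$. If $K_\zeta\to M$ factors through a representable model, then transport along the corresponding lift is the identity.
\end{lemma}

\begin{proof}
The model $K_\zeta$ is a finite colimit of the $\yo(\partial a_k)$. A factorization through $\yo(c)$ consists of a closed lift $(f_k:c\to\partial a_k)$ and an element $e\in M(c)$ with $x_k=M(f_k)e$. Since distinguished squares compose, $c'=f_k^*a_k$ does not depend on $k$. The arrows $c'\to a_k$ form a cone over $\zeta$ in $\D(\cA)$, with the same arrow at both ends. So all the fibres along the lift are compatibly identified with the fibre of $M(p_{c'})$ over $e$.
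\end{proof}

\subsection{Full maps}\label{app:full}

The notions and results of this subsection are essentially those of \cite{Frey25}. We include proofs of the forms we use.

A map of models is \emph{full} if it is surjective on every fibre. It suffices to test this on the sort axioms. By induction on length, full maps are pointwise surjective. They are the right class of the weak factorization system generated by the maps $\yo(\partial a)\to\yo(a)$, whose left class consists of the \emph{cofibrations}. To \emph{attach a cell} is to take a pushout of one of these generating maps. Attaching a cell to a representable model gives a representable model.

\begin{lemma}\label{lem:cell}
Let $\iota:M\to M'$ be obtained by attaching a set of cells to $M$, and let $k:K\to M'$ with $K$ finitely presentable. There is a map $k_0:K_0\to M$, with $K_0$ finitely presentable, that has the following property. For every $g:M'\to M''$, if $g\iota k_0$ factors through a representable model, then so does $gk$.
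\end{lemma}

\begin{proof}
The map $k$ factors through the attachment of finitely many of the cells. Write $M$ as a filtered colimit of finitely presentable models through which their attaching maps factor. For some stage $k_0:K_0\to M$, the map $k$ factors through the model $K_1$ obtained by attaching these cells to $K_0$. If $g\iota k_0$ factors through $\yo(c)$, then $gk$ factors through $\yo(c)\sqcup_{K_0}K_1$, which is representable.
\end{proof}

\begin{lemma}\label{lem:cover}
Every weak model receives a full map from a strictifiable one.
\end{lemma}

\begin{proof}
The small object argument gives a full map from a model $X$ built from $\yo(1)$ by attaching cells. By Lemma \ref{lem:cell} and transfinite induction, every map from a finitely presentable model to $X$ factors through a representable one. So $X$ is loop-free by Lemma \ref{lem:rep}.
\end{proof}

\begin{lemma}\label{lem:quot}
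Let $E\subset M\times M$ be an equivalence relation in $\Mw(\bbA)$ whose projections are full. Then the pointwise quotient $M/E$ is a model.
\end{lemma}

\begin{proof}
Let $x\in M(\partial a)$. Since the projections are full, every element of $(M/E)(a)$ over the class of $x$ has a representative over $x$. So the fibre of $M/E$ over that class is the quotient of the fibre of $M$ over $x$ by the fibre of $E$ over $(x,x)$. Distinguished squares induce bijections on the latter two, hence on the quotient.
\end{proof}

\subsection{Equality sorts}\label{app:eq}

An \emph{equality sort} for a sort $\bX\vdash Z\ \mathsf{sort}$ is a sort $\mathrm{Eq}(z,z')$ depending on $\bX$ and on $z,z':Z$, together with a term $r(z):\mathrm{Eq}(z,z)$ and two term equality axioms. These say that $z\equiv z'$ in the presence of $e:\mathrm{Eq}(z,z')$, and that any two such $e$ are equal. This device goes back to \cite{Car86}.

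\begin{lemma}\label{lem:eq}
A full map is bijective on the fibres of any sort that has an equality sort. If every sort symbol of $\bbA$ either is or has an equality sort, then all full maps are invertible and $\Ms(\bbA)=\Mw(\bbA)$.
\end{lemma}

\begin{proof}
The context morphism $z\mapsto(z,z,r(z))$ is invertible. So in any weak model, the fibre of $\mathrm{Eq}$ over $(z,z')$ is a singleton if $z=z'$ and is empty otherwise. Surjectivity on these fibres therefore implies bijectivity on them and injectivity on the fibres of $Z$. A map that is bijective on all fibres is invertible, by induction on length. The last assertion follows from Lemma \ref{lem:cover}.
\end{proof}

\end{document}
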